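\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\def\C{{\mathbf C}}
\def\R{{\mathbf R}}
\def\Z{{\mathbf Z}}
\def\Q{{\mathbf Q}}
\def\A{{\mathbf A}}
\def\cO{{\mathcal O}}
\def\cR{{\mathcal R}}
\def\cH{{\mathcal H}}
\def\W{{\mathcal W}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Std}{Std}

\begin{document}
\title{Cubic rings and the Dirichlet series of modular forms on $G_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Pollack expressed the standard $L$-function of a cuspidal modular form on $G_2$, with finitely many Euler factors removed, through the Fourier coefficients indexed by the subrings of a maximal cubic order. We evaluate his Dirichlet series for an arbitrary cubic ring, at every prime and in every weight. As a corollary, the full standard $L$-function of every level one cuspidal eigenform is given by such a series, with no non-vanishing hypothesis. The proof rests on an explicit factorization of the degree seven Hecke polynomial. We end by showing that the cubic ring in the corollary can be taken \'etale at any prescribed finite set of primes.\end{abstract}
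\maketitle

\section{Introduction} The $L$-function of a classical eigenform can be read off from its Fourier coefficients. The modular forms on $G_2$ of Gan-Gross-Savin \cite{GGS} also have Fourier coefficients $a_\varphi(R)$, which are indexed by cubic rings $R$. One would like to recover from these numbers the degree seven standard $L$-function of $\varphi$.

Building on the Rankin-Selberg integrals of Gurevich-Segal \cite{GS} and Segal \cite{segal}, Pollack found a Dirichlet series that does this. For $\varphi$ of weight $k$, it is
\begin{equation}\label{eqn:D} D_R(s)=\sum_{T\subseteq R,\ n\geq 1}\frac{a_\varphi(\Z+nT)}{[R:T]^{s-k+1}n^s},\end{equation}
where $T$ runs over the subrings of finite index. Suppose that $\varphi$ is a level one cuspidal eigenform, that $k$ is even, and that $R=\cO_E$ is the maximal order of a totally real \'etale cubic algebra $E$. Then \cite[Theorem 3.5]{pollackG2} states that
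\begin{equation}\label{eqn:max} D_{\cO_E}(s)=a_\varphi(\cO_E)\frac{L(\varphi,\Std,s-2k+1)}{L(E,s-2k+2)\zeta(2s-4k+2)},\qquad L(E,s)=\frac{\zeta_E(s)}{\zeta(s)},\end{equation}
once $2$, $3$ and the primes ramified in $E$ are removed from both sides. Pollack asked that these primes be accounted for. This was done for the single ring $\Z\times\Z\times\Z$ by \c{C}i\c{c}ek, Davidoff, Dijols, Hammonds, Pollack and Roy \cite[Corollary 1.2]{CDDHPR}.

Besides the missing primes, there is a second difficulty. The identity \eqref{eqn:max} says nothing about the $L$-function unless $a_\varphi(\cO_E)\neq 0$. For Siegel modular forms the analogous non-vanishing is a theorem \cite{saha,BD}. On $G_2$, what is known is that a cuspidal eigenform has a nonzero coefficient at some Gorenstein ring \cite[Theorem 16.12]{GGS}.

In this paper we deal with both difficulties, by evaluating $D_R(s)$ for every $R$. The answer is the standard $L$-function, divided by an explicit Euler product, times a sum over the overrings of $R$. For $R=\cO_E$ one gets \eqref{eqn:max} at all primes, including the wildly ramified ones. If instead $R$ is chosen maximal subject to $a_\varphi(R)\neq0$, the sum over overrings again has a single term, and now that term is nonzero. Thus every level one cuspidal eigenform has a Dirichlet series for its full $L$-function. Neither even weight nor cuspidality is needed for the identity, and at higher level it holds at all primes not dividing the level.

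We do not use a Rankin-Selberg integral. Instead we factor the Hecke polynomial of $G_2$ into five operators on functions of cubic rings. The idea of obtaining Dirichlet series from such factorizations is due to Andrianov \cite{andrianov}, for symplectic groups; see \cite{heyer} for a general framework. To prove our factorization, we check that the product of the five operators commutes with the first Hecke operator of \cite{GGS}. This reduces the identity to rings of large content, where it is a property of the Satake transform.

The paper is organized as follows. Section \ref{sec:G2} fixes notation for $G_2$ and for cubic rings. In section \ref{sec:MF} we recall the Fourier coefficients of modular forms and state the theorems. In section \ref{sec:Hecke} we factor the Hecke polynomial and evaluate $D_R(s)$. Finally, in section \ref{sec:choice}, we study which rings $R$ have $a_\varphi(R)\ne0$.

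\section{The group $G_2$ and cubic rings}\label{sec:G2} In this section we collect the standard facts that we need.

\subsection{The Heisenberg parabolic} Let $G$ be the Chevalley group of type $G_2$ over $\Z$, and $P=MN$ its Heisenberg parabolic. Write $f=(a_1,a_2,a_3,a_4)$ for the binary cubic form $a_1x^3+a_2x^2y+a_3xy^2+a_4y^3$. By \cite[section 3]{GGS}, there are identifications over $\Z$ of $M$ with $\GL_2$, and $f\mapsto \ell_f$ of binary cubic forms with $\Hom(N,\mathbf{G}_a)$, for which
\[\ell_f(mnm^{-1})=\ell_{f\cdot m}(n),\qquad (f\cdot m)(v)=\det(m)^{-1}f(mv).\]
The roots of the torus $\diag(\tau_1,\tau_2)$ in $N$ are
\[\alpha_1=\tau_1^2/\tau_2,\quad \alpha_2=\tau_1,\quad \alpha_3=\tau_2,\quad \alpha_4=\tau_2^2/\tau_1,\quad \alpha_0=\tau_1\tau_2.\]
We write roots additively from now on. The root subgroups are normalized so that $\ell_f(x_{\alpha_i}(y))=a_iy$ for $1\le i\le 4$, and the image of $x_{\alpha_0}$ is the center $N_0$ of $N$. The long roots are $\pm\alpha_0,\pm\alpha_1,\pm\alpha_4$. The coroots of $\alpha_0,\alpha_1,\alpha_4$ are $\diag(\tau,\tau)$, $\diag(\tau,1)$, $\diag(1,\tau)$. The modulus character of $P$ is $|\det|^3$.

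\subsection{Orders and lattices}\label{subsec:orders} Let $\cO$ be $\Z$ or the ring of integers of a $p$-adic field, and $F$ its fraction field. A binary cubic form $f\neq 0$ over $F$ defines a cubic $F$-algebra $E$ and an identification $E/F=F^2$, in such a way that $f(v)=v\wedge v^2$; see \cite[section 4]{GGS}. For a lattice $\Lambda=m\cO^2$ put $f_\Lambda=f\cdot m$, which is well-defined up to $\GL_2(\cO)$. Call $\Lambda$ \emph{integral} if $f_\Lambda$ has coefficients in $\cO$.

The map $T\mapsto T/\cO$ is a bijection from the orders of $E$ to the integral lattices. It preserves inclusions and indices, and it takes $\cO+nT$ to $n(T/\cO)$. An order is Gorenstein exactly when its form is primitive \cite[section 5]{GGS}. It is called non-degenerate if $E$ is \'etale.

\subsection{The Hecke algebra} Let $F$ be a $p$-adic field, $K=G(\cO)$, and $\cH$ the spherical Hecke algebra of $(G(F),K)$. Let $\phi_j\in\cH$ be the element whose Satake transform \cite{gross} is the character of $\wedge^j\Std$. Then $\cH=\C[\phi_1,\phi_2]$. The \emph{Hecke polynomial} is
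\[Q(z)=\sum_{j=0}^7(-z)^j\phi_j.\]
On an eigenvector with Satake parameter $c$ it acts by $\det(1-z\Std(c))$. The standard $L$-function of an eigenform is the product over $p$ of the inverses of these polynomials at $z=p^{-s}$.

\section{Modular forms on $G_2$}\label{sec:MF} In this section we recall the Fourier coefficients of modular forms, and then state our results.

\subsection{Fourier coefficients} A modular form $\varphi$ of weight $k$ is a homomorphism from the quaternionic discrete series $\pi_k$ to the automorphic forms on $G(\A)$. Its restriction to the minimal $K$-type is a vector-valued function $F_\varphi$. Let $\psi$ be the standard character of $\Q\backslash\A$, and set
\[F_{\varphi,f}(g)=\int_{N(\Q)\backslash N(\A)}\psi(-\ell_f(n))F_\varphi(ng)\,dn.\]
We use the following part of Pollack's theorem on the Fourier expansion (\cite[Theorem 3.4]{pollackG2}, \cite{pollackQDS}). For $f\neq0$ there are numbers $a_\varphi(f,m)$ with
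\[F_{\varphi,f}(mm_\infty)=a_\varphi(f,m)\W_f(m_\infty),\qquad m\in M(\A_{\mathrm{fin}}),\ m_\infty\in M(\R).\]
These vanish unless $f$ splits over $\R$. In that case $\W_f$ is an explicit nonzero function, independent of $\varphi$, which satisfies $\W_f(hm_\infty)=\det(h)^k|\det(h)|\W_{f\cdot h}(m_\infty)$ for $h\in M(\R)$.

Fix a cubic ring $R$ over $\Z$ together with a form $f\neq 0$ that represents it. An order $T$ of $R\otimes\Q$ corresponds to a coset $m\GL_2(\widehat\Z)$. We put
\begin{equation}\label{eqn:aT} [R:T]=|\det m|^{-1},\qquad a_\varphi(T)=[R:T]^{k+1}a_\varphi(f,m).\end{equation}
Suppose that $\varphi$ has level one, and write $T/\Z=h\Z^2$ with $h\in\GL_2(\Q)$ and $\det h>0$. Since $F_{\varphi,f}(hg)=F_{\varphi,f\cdot h}(g)$, we get $a_\varphi(T)=a_\varphi(f\cdot h,1)$. So for even $k$, \eqref{eqn:aT} is the usual Fourier coefficient. For odd $k$, another choice of $f$ changes all the $a_\varphi(T)$ by a common sign.

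If $\varphi$ is only assumed to be fixed by $G(\Z_p)$ for $p$ outside a finite set $S$, we use \eqref{eqn:aT} for the orders that agree with $R$ at $S$, taking $m_p=1$ for $p\in S$.

\subsection{The theorems} Let $c(R)$ be the greatest common divisor of the coefficients of $f$. Define
\[L(R,s)=\prod_{p\mid c(R)}\frac{1}{1-p^{1-s}}\prod_{p\nmid c(R)}\frac{1-p^{-s}}{\prod_{g}(1-p^{-s\deg g})},\qquad B(R,s)=L(R,s+1)\prod_{p\nmid c(R)}\frac1{1-p^{-2s}},\]
where $g$ runs over the distinct irreducible factors of $f$ modulo $p$. Thus $\zeta(s)L(R,s)$ is the zeta function of the subscheme $f=0$ of $\mathbf P^1_\Z$. One has $L(\cO_E,s)=L(E,s)$, because for a maximal order the factorization of $f$ modulo $p$ mirrors that of $p$ in $E$.

For orders $R\subseteq R'$ define $\mu(R,R')=\prod_p\mu_p$ as follows. If the $p$-part of $R'/R$ is $0$, $\Z/p$ or $(\Z/p)^2$, then $\mu_p$ is $1$, $-1$ or $r_p(R')-1$ respectively, where $r_p(R')$ is the number of subrings of index $p$ in $R'$. In all other cases $\mu_p=0$. We write $\mu(n)$ for the ordinary M\"obius function.

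\begin{theorem}\label{thm:DS} Suppose $\varphi$ is a Hecke eigenform of level one and any weight $k$, not necessarily cuspidal. Suppose $R$ is any cubic ring with $f\ne0$. Then, as formal Dirichlet series,
\begin{equation}\label{eqn:main} D_R(s)=\frac{L(\varphi,\Std,s-2k+1)}{B(R,s-2k+1)}\sum_{R'\supseteq R}\frac{\mu(R,R')}{[R':R]^{s-3k+2}}\sum_{\substack{n\geq1,\ R''\\ \Z+nR''=R'}}\frac{\mu(n)\,a_\varphi(R'')}{n^{s-4k+2}},\end{equation}
where $R'$ and $R''$ run over orders of $R\otimes\Q$. In particular, \eqref{eqn:max} holds for every \'etale $E$, with no primes removed.

If $\varphi$ is a spherical Hecke eigenvector only at the primes outside a finite set $S$, then \eqref{eqn:main} holds with all indices and all $n$ prime to $S$, and with the Euler factors at $S$ removed.\end{theorem}

When $R$ is non-degenerate, the double sum in \eqref{eqn:main} is finite. Our second theorem supplies rings to which the identity can usefully be applied.

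\begin{theorem}\label{thm:NV} Suppose $\varphi\neq0$ is a cuspidal modular form of level one, and $S$ is a finite set of primes. Then $a_\varphi(R)\neq0$ for some non-degenerate cubic ring $R$ whose discriminant is prime to $S$.\end{theorem}

\begin{corollary}\label{cor:main} Suppose $\varphi\neq0$ is a cuspidal Hecke eigenform of level one and weight $k$. Then there is a Gorenstein order $R$ in a totally real \'etale cubic algebra for which $a_\varphi(R)\neq0$ and
\[\sum_{T\subseteq R,\ n\geq 1}\frac{a_\varphi(\Z+nT)}{[R:T]^{s-k+1}n^s}=a_\varphi(R)\frac{L(\varphi,\Std,s-2k+1)}{L(R,s-2k+2)\zeta(2s-4k+2)}.\]
One can take the discriminant of $R$ to be prime to any given positive integer. Moreover, for every non-degenerate $R$, the series $D_R(s)$ converges absolutely for $\mathrm{Re}(s)>2k+3$ and continues meromorphically to $\C$.\end{corollary}

\section{The Hecke polynomial}\label{sec:Hecke} In this section we prove Theorem \ref{thm:DS}. Until subsection \ref{subsec:DS} everything is local. Thus $F$ is a $p$-adic field, with uniformizer $\varpi$ and residue field of order $q$, and $\psi$ is a character of $F$ of conductor $\cO$. We fix a binary cubic form $f\neq0$ over $F$ and put $\chi_f=\psi\circ\ell_f$. There is no condition on $p$, and no further condition on $f$.

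\subsection{Overview} Let $\cR$ be the set of integral lattices. Suppose $W$ is a function on $G(F)$ with $W(ngk)=\chi_f(n)W(g)$ for $n\in N(F)$ and $k\in K$. Then $W(m)=0$ unless $f\cdot m$ is integral. By the Iwasawa decomposition, the rule
\[b(m\cO^2)=|\det m|^{-3/2}W(m)\]
identifies these $W$ with the functions $b$ on $\cR$. We extend $b$ by zero to all lattices. If $\phi=\sum_i c_i\mathbf 1_{n_ih_iK}\in\cH$, with $n_i\in N(F)$ and $h_i\in M(F)$, then $\phi$ acts by
\begin{equation}\label{eqn:action}(\phi b)(m\cO^2)=\sum_i c_i\,\chi_{f\cdot m}(n_i)\,|\det h_i|^{3/2}\,b(mh_i\cO^2).\end{equation}

All our operators are matrices indexed by $\cR\times\cR$, with finitely many nonzero entries in each row and column. A star denotes the transpose, and functions on $\cR$ are regarded as diagonal matrices. Put $d(m\cO^2)=\val(\det m)$. An operator has \emph{degree} $j$ if its $(\Lambda,\Lambda')$ entry vanishes unless $d(\Lambda')=d(\Lambda)+j$.

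For a line $\xi$ in $\Lambda/\varpi\Lambda$, let $\Lambda_\xi\subseteq\Lambda$ be its inverse image. Define operators of degrees $2$ and $1$ by
\[(ub)(\Lambda)=b(\varpi\Lambda),\qquad (tb)(\Lambda)=q^{-1/2}\sum_\xi b(\Lambda_\xi).\]

The \emph{content} of $\Lambda$ is the least valuation of a coefficient of $f_\Lambda$. Call $\Lambda\in\cR$ \emph{primitive} if its content is $0$, and imprimitive otherwise. Let $\epsilon$ be the characteristic function of the primitive lattices. By a \emph{zero} of $\Lambda\in\cR$ we mean a line $\xi$ on which $f_\Lambda$ vanishes modulo $\varpi$. If $\Lambda$ is imprimitive, every $\xi$ counts as a multiple zero. Let $r(\Lambda)$ be the number of zeros and $r_1(\Lambda)$ the number of simple zeros, and put
\[\nu=(r-1)/q,\qquad \kappa=\nu^2-r_1/q^2.\]
On imprimitive lattices, $\nu=1$ and $r_1=0$. On primitive lattices, the values depend on the factorization type of $f_\Lambda$ modulo $\varpi$:
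\begin{equation}\label{eqn:table}\begin{array}{c|ccccc} &(111)&(12)&(3)&(1^21)&(1^3)\\ \hline r_1&3&1&0&1&0\\ q\nu&2&0&-1&1&0\\ q^2\kappa&1&-1&1&0&0\end{array}\end{equation}
Finally, set
\[\beta=(1-\epsilon)(1-z)+\epsilon(1-z^2)(1-\nu z+\kappa z^2),\qquad Y=1-zt+z^2\nu u,\qquad A=(1-zu)Y.\]
By \eqref{eqn:table}, when $F=\Q_p$ and $z=p^{-s}$, the value of $\beta^{-1}$ at $R\otimes\Z_p$ is the Euler factor of $B(R,s)$ at $p$.

\begin{theorem}\label{thm:fact} As operators on functions on $\cR$, one has $Q(z)=A\beta A^*$. That is,
\[Q(z)=(1-zu)(1-zt+z^2\nu u)\,\beta\,(1-zt^*+z^2u^*\nu)(1-zu^*).\]\end{theorem}

We will show that the symmetric operator
\[H=u+t+\nu+t^*+u^*\]
comes from $\cH$, and that it commutes with $A\beta A^*$. The theorem follows quickly from these two facts.

\subsection{Neighboring lattices} We begin with the relations among our operators.

\begin{lemma}\label{lem:edge} Suppose $\Lambda\in\cR$, and $\xi$ is a line in $\Lambda/\varpi\Lambda$.
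\begin{enumerate}
\item If $\xi$ is not a zero, then $\Lambda_\xi\notin\cR$, and $\varpi\Lambda_\xi$ is primitive of type $(1^3)$.
\item If $\xi$ is a simple zero, then $\Lambda_\xi$ is primitive of type $(1^21)$.
\item If $\xi$ is a multiple zero, then $\Lambda_\xi$ lies in $\cR$, and is imprimitive or of type $(1^3)$.
\item If $\Lambda_\xi$ is primitive, then it has exactly one multiple zero, and the corresponding sublattice is $\varpi\Lambda$. In particular, $\Lambda$ is the only element of $\cR$ containing $\Lambda_\xi$ with index $q$.
\end{enumerate}\end{lemma}
\begin{proof} Choose a basis $v_1,v_2$ of $\Lambda$ with $v_1$ lifting $\xi$, and let $f_\Lambda=(a_1,a_2,a_3,a_4)$. Then $\xi$ is a zero when $\varpi\mid a_1$, and it is simple when in addition $a_2$ is a unit. In the basis $v_1,\varpi v_2$ we have
\begin{equation}\label{eqn:step} f_{\Lambda_\xi}=(\varpi^{-1}a_1,\ a_2,\ \varpi a_3,\ \varpi^2a_4).\end{equation}
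Since $f_{\varpi\Lambda_\xi}=\varpi f_{\Lambda_\xi}$, this gives (1), (2) and (3). In (4), the reduction of \eqref{eqn:step} is nonzero and divisible by $x^2$. Its only multiple zero is therefore the line spanned by $\varpi v_2$, whose inverse image is $\varpi\Lambda$.\end{proof}

Let $\gamma(\Lambda)$ be $q^{-1}$ times the number of $\xi$ with $\Lambda_\xi$ primitive. Put
\[\eta=\epsilon\nu,\qquad e=1+z\epsilon,\qquad \sigma=ut\epsilon.\]
Thus $(\sigma b)(\Lambda)=q^{-1/2}\sum b(\varpi\Lambda_\xi)$, summed over the $q(1-\nu(\Lambda))$ lines $\xi$ that are not zeros. When $\Lambda'=\Lambda_\xi$ lies in $\cR$, we denote values at $\Lambda'$ by primes. Lemma \ref{lem:edge} gives
\begin{equation}\label{eqn:edge}\eta'=\begin{cases}1/q&\text{if $\xi$ is simple,}\\0&\text{otherwise,}\end{cases}\qquad\text{and}\qquad \kappa'=0,\ \ \gamma'=\nu'\ \text{ if $\Lambda'$ is primitive.}\end{equation}

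\begin{lemma}\label{lem:rel} The following relations hold.
\begin{enumerate}
\item $uu^*=1$, \ $u^*u=1-\epsilon$, \ $u\epsilon=0$, \ $u\nu=u$, \ $u\beta=(1-z)u$, \ $u\gamma=(1-\nu)u$.
\item $ut^*=t$, \ $tu^*=t^*$, \ $t^*u=t(1-\epsilon)$, \ $u^*t=(1-\epsilon)t^*$, \ $ut=tu+\sigma$.
\item $tt^*-t^*t=t\epsilon t^*=\gamma$, \ and $u^*\nu u=(1-\epsilon)(1-\gamma)$.
\item $u\sigma=0$, \ $\sigma\nu=0$, \ $\sigma\beta=(1-z^2)\sigma$, \ $\sigma t=(1-\nu)u^2$.
\item $t\beta=(1-z)\,te(1-z\eta)$.
\item $te(\eta t-t\eta)e=(1+z)q^{-2}r_1u$.
\end{enumerate}\end{lemma}
\begin{proof} The map $\Lambda\mapsto\varpi\Lambda$ is a bijection from $\cR$ onto the imprimitive lattices. With Lemma \ref{lem:edge}(1), this gives (1).

The lattices containing $\varpi\Lambda$ with index $q$ are the $\Lambda_\xi$, so $ut^*=t$. Transposing gives $tu^*=t^*$, and the next two identities follow from $u^*u=1-\epsilon$. Also $ut(1-\epsilon)=ut^*u=tu$. This proves (2).

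By Lemma \ref{lem:edge}(4) the matrix $t\epsilon t^*$ is diagonal, so it equals $\gamma$. Moreover $t^*t=tu^*ut^*=t(1-\epsilon)t^*$ and $\nu u=u(1-\gamma)$. This proves (3).

The rows of $\sigma$ at imprimitive lattices vanish. Each $\varpi\Lambda_\xi$ that occurs in $(\sigma b)(\Lambda)$ has type $(1^3)$, and by Lemma \ref{lem:edge}(4), applied to $\varpi\Lambda$, its only integral sublattice of index $q$ is $\varpi^2\Lambda$. This proves (4). Part (5) follows from \eqref{eqn:edge}.

The left side of (6) is a sum over chains $\Lambda\supset\Lambda'\supset\Lambda''$ in $\cR$ with steps of index $q$, weighted by $q^{-1}e'(\eta'-\eta'')e''$. If $\Lambda'$ comes from a multiple zero, then it has no simple zero, so $\eta'=\eta''=0$. If $\Lambda'$ comes from a simple zero, then it has type $(1^21)$. Its simple zero gives $\eta''=\eta'$, and its multiple zero gives $\Lambda''=\varpi\Lambda$ with weight $q^{-2}(1+z)$. This proves (6).\end{proof}

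The next lemma explains the factor $Y$: its inverse sums over all subrings.

\begin{lemma}\label{lem:mobius} As formal power series in $z$,
\[(Y^{-1}b)(\Lambda)=\sum_{\Lambda'\in\cR,\ \Lambda'\subseteq\Lambda}(q^{-1/2}z)^{d(\Lambda')-d(\Lambda)}b(\Lambda').\]\end{lemma}
\begin{proof} Call the operator on the right $Z$. The diagonal entries of $YZ$ are $1$. For $\Lambda'\subsetneq\Lambda$, the $(\Lambda,\Lambda')$ entry is a power of $q^{-1/2}z$ times
\[1-\#\{\text{zeros }\xi:\Lambda'\subseteq\Lambda_\xi\}+(r(\Lambda)-1)\mathbf 1_{\Lambda'\subseteq\varpi\Lambda}.\]
This vanishes if $\Lambda'\subseteq\varpi\Lambda$. Otherwise $\Lambda'+\varpi\Lambda$ is the only $\Lambda_\xi$ that contains $\Lambda'$. It is integral, because $T+\varpi R$ is a ring whenever $T$ is a subring of $R$. So the entry vanishes again.\end{proof}

\subsection{The first Hecke operator} Let $\Sigma=K\sqcup K\alpha_0^\vee(\varpi)K$. The following formula is essentially \cite[Proposition 15.6]{GGS}. We include a proof, since we need it for all $F$ and $f$.

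\begin{proposition}[Gan-Gross-Savin]\label{prop:H} The element $q^{-3}\mathbf 1_\Sigma$ of $\cH$ acts as $H$.\end{proposition}
\begin{proof} By the degree formula of \cite[section 7]{gross}, $\Sigma/K$ has $1+q+\dots+q^6$ elements. We exhibit that many.

The long roots are conjugate under the Weyl group. So $\Sigma$ contains $N(\cO)M(\cO)hK$ for
\[h=\diag(\varpi,\varpi),\quad\diag(\varpi,1),\quad\diag(\varpi^{-1},1),\quad\diag(\varpi^{-1},\varpi^{-1}).\]
The sets $M(\cO)hM(\cO)/M(\cO)$ have $1$, $q+1$, $q+1$, $1$ elements. Above each element lie $[N(\cO):N(\cO)\cap hN(\cO)h^{-1}]$ cosets, and from the list of roots these indices are $q^6$, $q^4$, $q$, $1$. In \eqref{eqn:action} the character is trivial on $N(\cO)$, so these cosets contribute $q^3(u+t+t^*+u^*)$.

Next, for a long root $\alpha$ and a unit $y$, a computation in $\SL_2$ gives $x_\alpha(y/\varpi)\in\Sigma$. For each line $\xi$ modulo $\varpi$, choose $k_\xi\in\SL_2(\cO)$ whose first column $v_\xi$ lifts $\xi$. Consider the elements
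\[x_{\alpha_0}(y'/\varpi),\qquad k_\xi\,x_{\alpha_1}(y/\varpi)x_{\alpha_0}(y'/\varpi)\,k_\xi^{-1},\qquad y\in(\cO/\varpi)^\times,\ y'\in\cO/\varpi.\]
They lie in $\Sigma$, because conjugation by $x_{\alpha_4}(\pm y'/y)$ takes $x_{\alpha_1}(y/\varpi)x_{\alpha_0}(y'/\varpi)$ to $x_{\alpha_1}(y/\varpi)$. For an integral form $f'$, the value of $\ell_{f'}$ on an element of the second kind is $yf'(v_\xi)/\varpi$. Hence our elements are distinct modulo $N(\cO)$. There are $q+(q+1)(q-1)q=q^3$ of them, so we have now found all the cosets. The sum of $\chi_{f\cdot m}$ over them is $q\bigl(1+qr-(q+1)\bigr)=q^3\nu$.\end{proof}

\subsection{The commutation identity} This subsection contains the main computation.

\begin{proposition}\label{prop:comm} The operator $A\beta A^*$ commutes with $H$.\end{proposition}
\begin{proof} Define diagonal operators $\rho=1+z(1-\nu)$ and
\[\omega=(1-\epsilon)(1+z\gamma)+\epsilon\bigl(z+(1-z^2)\nu+z(1+z)\gamma\bigr),\]
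so that $u\omega=\rho u$. The operator
\[\Theta=u^*\beta+et^*\beta+\omega\beta+\beta te+\beta u\]
is symmetric. We will prove that $HA\beta=A\Theta$. Then the product of the symmetric operators $H$ and $A\beta A^*$ is the symmetric operator $A\Theta A^*$, so they commute. We use Lemma \ref{lem:rel} throughout.

First, $uH-Hu=C$, where $C=\epsilon+t\epsilon+(1-\nu)u+\sigma$. Since $uC=\sigma$ and $u\sigma=0$, we have $C=(1-zu)(C+z\sigma)$. Therefore $H(1-zu)=(1-zu)H_1$, with
\[H_1=H+zC+z^2\sigma=u^*+t^*+(\nu+z\epsilon)+te+\rho u+z(1+z)\sigma.\]
It remains to prove $H_1Y\beta=Y\Theta$. We do this one degree at a time. In degree $-2$, both sides are $u^*\beta$.

\emph{Degree $-1$.} We need $(t^*-zu^*t)\beta=(et^*-ztu^*)\beta$. Both sides equal $(1-z+z\epsilon)t^*\beta$.

\emph{Degree $0$.} We need
\[(\nu+z\epsilon-zt^*t+z^2u^*\nu u)\beta=(\omega-ztet^*+z^2\nu)\beta.\]
As $tet^*=t^*t+(1+z)\gamma$, this follows from
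\[\omega=(1-z^2)\nu+z\epsilon+z(1+z)\gamma+z^2(1-\epsilon)(1-\gamma),\]
which is the definition of $\omega$.

\emph{Degree $1$.} We need
\[\bigl(te-z(\nu+z\epsilon)t+z^2t^*\nu u\bigr)\beta=\beta te-zt\omega\beta+z^2\nu t\beta.\]
Now $t^*\nu u=t(1-\epsilon)(1-\gamma)$. So, at the entry $(\Lambda,\Lambda')$ with $\Lambda'=\Lambda_\xi$, the claim is
\begin{equation}\label{eqn:deg1}\bigl[e'+z\omega'+z^2(1-\epsilon')(1-\gamma')-z(1+z)\nu-z^2\epsilon\bigr](1-z)(1-z\eta')=\beta,\end{equation}
where unprimed functions are evaluated at $\Lambda$. By \eqref{eqn:edge}, the first three terms in the bracket add up to $1+z+z^2+z(1+z)\eta'$, whether or not $\Lambda'$ is primitive. If $\Lambda$ is imprimitive, then $\eta'=0$, the bracket is $1$, and \eqref{eqn:deg1} holds. If $\Lambda$ is primitive, the bracket is $(1+z)(1-z(\nu-\eta'))$, and \eqref{eqn:deg1} becomes $\eta'(\nu-\eta')=\kappa$. For a multiple zero $\xi$, both sides of this vanish. For a simple zero it says that $q\nu-1=q^2\kappa$, which is true in the three columns of \eqref{eqn:table} with $r_1>0$.

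\emph{Degree $2$.} We need
\[\bigl(\rho u-ztet+z^2(\nu+z\epsilon)\nu u\bigr)\beta=\beta u-zt\beta te+z^2\nu u\omega\beta,\]
or equivalently
\[\Bigl[(1-z)\bigl(\rho(1-z^2\nu)+z^2\nu(\nu+z\epsilon)\bigr)-\beta\Bigr]u=z(tet\beta-t\beta te).\]
By Lemma \ref{lem:rel}(5) and (6), the right side is
\[z^2(1-z)te(\eta t-t\eta)e=z^2(1-z^2)q^{-2}r_1u.\]
On imprimitive lattices the bracket vanishes, as does $r_1$. On primitive lattices the bracket is $(1-z^2)(1-z\nu+z^2\nu^2)-\beta=z^2(1-z^2)(\nu^2-\kappa)$, as required.

\emph{Degree $3$.} We need
\[\bigl(z(1+z)\sigma-z\rho ut+z^2te\nu u\bigr)\beta=-zt\beta u+z^2\nu u\beta te.\]
Substitute $ut=tu+\sigma$ and $ute=tu+(1+z)\sigma$. The terms with $\sigma$ give $z^2(1-z^2)\nu\sigma$ on each side. Since $\rho+z\nu=1+z$, the remaining terms on the two sides differ by
\[z(1-z)\,t\bigl[e(1+z\nu-z\eta)-(1+z)\bigr]u.\]
The bracket vanishes on both primitive and imprimitive lattices.

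\emph{Degree $4$.} We need $\bigl(-z^2(1+z)\sigma t+z^2\rho u\nu u\bigr)\beta=z^2\nu u\beta u$. Both sides are $z^2(1-z)\nu u^2$, because $\rho-(1+z)(1-\nu)=\nu$.

In degree $5$ the only term is $z^3(1+z)\sigma\nu u\beta$, which is $0$. No other degrees occur.\end{proof}

\subsection{The factorization} We can now prove the local theorem.

\begin{proof}[Proof of Theorem \ref{thm:fact}] Put $\Delta=Q(z)-A\beta A^*$. We claim first that the row of $\Delta$ at $\Lambda=m\cO^2$ vanishes once the content of $\Lambda$ exceeds some constant.

Indeed, for such $\Lambda$ the finitely many values $\chi_{f\cdot m}(n_i)$ in \eqref{eqn:action} are all $1$. So $\phi_j$ acts at $\Lambda$ through its normalized constant term along $N$, which lies in the Hecke algebra of $M$. The Satake isomorphism identifies this algebra with $\C[x_1^{\pm1},x_2^{\pm1}]^{S_2}$. Here $x_1x_2$ and $x_1+x_2$ act on functions of arbitrary lattices by the formulas defining $u$ and $t$. The nonzero weights of $\Std$ are the coroots of the long roots. By transitivity of the Satake transform, the constant term of $Q(z)$ is therefore
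\[(1-zx_1x_2)\cdot(1-zx_1)(1-zx_2)\cdot(1-z)\cdot(1-zx_1^{-1})(1-zx_2^{-1})\cdot(1-zx_1^{-1}x_2^{-1}).\]
On the other hand, by \eqref{eqn:step}, each of $u,t,t^*,u^*$ changes the content by a bounded amount. So every lattice met in computing $(A\beta A^*b)(\Lambda)$ is integral and imprimitive, and has $\nu=1$ and $\beta=1-z$. The five factors of $A\beta A^*$ thus act as the five factors just displayed. This proves the claim.

By Propositions \ref{prop:H} and \ref{prop:comm} and the commutativity of $\cH$, the operator $\Delta$ commutes with $H$. Suppose that $\Delta\neq0$. Choose a finitely supported $b_0$ with $b=\Delta b_0\neq0$, and choose $\Lambda$ in the finite support of $b$ with $d(\Lambda)$ maximal. Among the terms of $H^j$, only $(u^*)^j$ has degree $-2j$, and all the others have larger degree. Hence
\[(H^jb)(\varpi^j\Lambda)=b(\Lambda)\neq0\]
for all $j$. But $H^jb=\Delta H^jb_0$, and $\varpi^j\Lambda$ has content at least $j$. For large $j$ this contradicts the claim.\end{proof}

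Comparing the coefficients of $z$ and $z^2$ in Theorem \ref{thm:fact}, we find that
\begin{equation}\label{eqn:phi2}\phi_1=H,\qquad \phi_2=X+X^*+tt^*+1+\epsilon(\kappa-1),\quad\text{where } X=ut+(1+\nu)u+t(1+\nu).\end{equation}
The reader may compare the formulas of \cite[section 15]{GGS}.

\subsection{The Dirichlet series}\label{subsec:DS} We return to the global setting.

\begin{proof}[Proof of Theorem \ref{thm:DS}] Take $S=\emptyset$ if $\varphi$ has level one, and consider only orders that agree with $R$ at $S$. In the notation of \eqref{eqn:aT}, put
\[b(T)=|\det m|^{-3/2}a_\varphi(f,m)=[R:T]^{1/2-k}a_\varphi(T).\]
An order is the same as a collection of local orders, almost all equal to $R\otimes\Z_p$. So for $p\notin S$ the local operators $A_p$ and $\beta_p$, with $z=p^{-s}$, act on functions of orders, and the operators at different primes commute. The Hecke algebra at $p$ acts on the Fourier coefficients by \eqref{eqn:action}. Thus Theorem \ref{thm:fact} gives $A_p\beta_pA_p^*b=L_p(\varphi,\Std,s)^{-1}b$, that is,
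\[A_p^{-1}b=L_p(\varphi,\Std,s)\,\beta_pA_p^*b.\]
Combine these identities for all $p\notin S$ and evaluate at $R$. On the left we use Lemma \ref{lem:mobius}. On the right we use that the $(R',R)$ entry of $\prod_pY_p$ is $\mu(R,R')[R':R]^{-s-1/2}$. Omitting the Euler factors at $S$, we obtain
\[\sum_{T\subseteq R,\ n}\frac{b(\Z+nT)}{[R:T]^{s+1/2}n^s}=\frac{L(\varphi,\Std,s)}{B(R,s)}\sum_{R'\supseteq R}\frac{\mu(R,R')}{[R':R]^{s+1/2}}\sum_{\Z+nR''=R'}\frac{\mu(n)b(R'')}{n^s}.\]
Now $[R:\Z+nT]=n^2[R:T]$ and $[R'':R]=n^2[R':R]$. Writing $b$ in terms of $a_\varphi$ and replacing $s$ by $s-2k+1$ gives \eqref{eqn:main}. For $R=\cO_E$ we have $c(R)=1$, and the only term on the right is $R''=R'=R$.\end{proof}

\section{The choice of the cubic ring}\label{sec:choice} In this final section we prove Theorem \ref{thm:NV} and Corollary \ref{cor:main}. We then determine which Fourier coefficients the Hecke relations leave free.

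\subsection{A local lemma} We use the local notation of section \ref{sec:Hecke}, but now let $f$ vary. Put $w=\alpha_0^\vee(\varpi)$ and $N_j=w^{-j}N(\cO)w^j$ for $j\geq1$. On a smooth representation of $G(F)$, let $\Pi_{f,j}$ be the average over $N_j$ against $\chi_f^{-1}$. Call $f$ \emph{\'etale} if it is integral with unit discriminant.

\begin{lemma}\label{lem:local} Suppose $V$ is a smooth unitary representation of $G(F)$ with no nonzero invariant vector, and $v\neq0$ is fixed by $K$. Then there is an \'etale form $f$, with $a_1\notin\varpi^2\cO$, such that $\Pi_{f,2}v$ has nonzero average over every compact open subgroup of $N_0(F)$.\end{lemma}
\begin{proof} We show first that $\Pi_{f,1}v\neq0$ for some \'etale $f$. Let $\Omega$ be the set of $g\in G(F)$ for which $\varpi^2g$ is integral in the seven-dimensional representation of $G$. It is the union of four double cosets of $K$: those of $0$, $\alpha_0^\vee$, $2\alpha_0^\vee$ and the dominant long coroot. It contains the supports of $\phi_0$, $\phi_1$ and $\phi_2$. It also contains $N_1$, since $\alpha_0^\vee$ has weights $0,\pm1$ in this representation.

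Suppose $f$ is \'etale and $\phi\in\cH$ is supported on $\Omega$. By \eqref{eqn:action}, the diagonal entry of $\phi$ at $\cO^2$ is $\int_{N(F)}\phi\chi_f$, where $N(\cO)$ has volume $1$. By Hensel's lemma, the forms congruent to $f$ modulo $\varpi$ lie in one $\GL_2(\cO)$-orbit, so they all give the same integral. Averaging over them restricts the integral to $N_1N_0(F)$. In the seven-dimensional representation, $nx_{\alpha_0}(y)-n$ is $y$ times a fixed primitive integral matrix, for all $n\in N(F)$. Hence $N_1N_0(F)\cap\Omega=N_1$, and the diagonal entry equals
\[I_f(\phi)=\int_{N_1}\phi(n)\chi_f(n)\,dn.\]

By \eqref{eqn:phi2}, the values of $I_f$ on $\phi_0,\phi_1,\phi_2$ are $1$, $\nu$ and $\nu+q^{-1}+\kappa$. By \eqref{eqn:table}, the types $(111)$, $(12)$ and $(3)$ therefore give three independent functionals on the four-dimensional space of functions on $K\backslash\Omega/K$. They all kill the constants, so their common kernel consists of the constants. If $\Pi_{f,1}v$ vanished for all \'etale $f$, then $g\mapsto\langle gv,v\rangle$ would lie in this kernel. Then $v$ would be fixed by $\Omega$, which generates $G(F)$. So we can fix an \'etale $f$ with $v'=\Pi_{f,1}v\neq0$.

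Next we use the standard device of root exchange. Let $J=w^{-1}K(\varpi)w$, where $K(\varpi)$ is the first congruence subgroup of $K$. Then $N_1$ normalizes $J$, and $J=x_{\alpha_0}(\varpi^{-1}\cO)(J\cap K)$ by the Iwahori factorization. It follows that $J$ fixes $v'$. Choose $i$ with $a_i$ a unit. Suppose $\val(y)=-j\leq-3$, and let $g=x_{\alpha_i-\alpha_0}(y')$ with $y'\in\varpi^{j-1}\cO$. Then $g\in J$, and the commutator formula gives
\[x_{\alpha_0}(y)^{-1}\,g\,x_{\alpha_0}(y)\in x_{\alpha_i}(\pm yy')J.\]
Indeed, any further factor belongs to a root $l\alpha_0+l'(\alpha_i-\alpha_0)$ with $l'>l$. Its parameter has valuation at least $l'(j-1)-lj\geq1-(2l-l')$, so it lies in $J$. Thus $\langle x_{\alpha_0}(y)v',v'\rangle$ is unchanged on multiplication by $\psi(\pm a_iyy')$, for every $y'$, and so it is $0$. As $v'$ is fixed by $x_{\alpha_0}(\varpi^{-2}\cO)$, its average over any compact open subgroup of $N_0(F)$ has nonzero inner product with $v'$.

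In other words, $v'$ has nonzero image in the coinvariants $V_{N_0}$. There $\Pi_{f,1}=\sum\Pi_{f',2}$, summed over the $f'$ modulo $\varpi^2$ that are congruent to $f$. So some $\Pi_{f',2}v$ has nonzero image. The form $f'$ takes a value of valuation at most $1$ on some primitive vector, since its zeros modulo $\varpi$ are simple. Translating $f'$ by $\GL_2(\cO)$ finishes the proof.\end{proof}

\subsection{The global argument} The following proof refines the argument of \cite[section 8]{GGS} that a nonzero form has a nonzero constant term along $N_0$.

\begin{proof}[Proof of Theorem \ref{thm:NV}] We may assume that $S$ is not empty. Choose $j$ so large that, for every $p\in S$, the group $x_{-\alpha_4}(p^{j-1}\Z_p)$ lies in the open subgroup $\bigcap_{n\in N_2}nG(\Z_p)n^{-1}$.

Let $\Phi$ be a nonzero component of $F_\varphi$. The cusp forms are a smooth unitary representation of $G(\Q_p)$, which has no nonzero invariant vector by strong approximation. Apply Lemma \ref{lem:local} at the primes of $S$ in turn. We get \'etale forms $f^{(p)}$, with leading coefficients not divisible by $p^2$, that have the following property. If
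\[\Phi'=\prod_{p\in S}\Pi_{f^{(p)},2}\,\Phi,\]
then the average $\Phi''$ of $\Phi'$ over $\prod_{p\in S}x_{\alpha_0}(p^{-j}\Z_p)$ is nonzero. Since $G(\Q)$ is dense in $\prod_{p\in S}G(\Q_p)$, there is a $g\in G(\A)$, with trivial components at $S$, such that $\Phi''(g)\neq0$.

For $a,c\in\Q$, let $\Phi'_{a,c}$ be the Fourier coefficient of $\Phi'$ along the abelian group $\{x_{\alpha_1}(y)x_{\alpha_0}(y')\}$ with respect to $\psi(ay+cy')$. Then $\Phi''(g)$ is the sum of those $\Phi'_{a,c}(g)$ with $c\in p^j\Z_p$ for all $p\in S$. Fix a nonzero term. For $p\in S$, the number $a$ is congruent modulo $p^2$ to the leading coefficient of $f^{(p)}$. Hence $a\neq0$ and $c/a\in p^{j-1}\Z_p$.

For a suitable sign, the element $h=x_{-\alpha_4}(\pm c/a)$ of $G(\Q)$ satisfies $\Phi'_{a,c}(g)=\Phi'_{a,0}(hg)$. By the choice of $j$, the components of $h$ at $S$ fix $\Phi'$. So $\Phi'_{a,0}(g')\neq0$ for some $g'$ with trivial components at $S$. Expanding along $N/N_0$, we find a rational form $f$ for which the $\psi\circ\ell_f$-coefficient of $\Phi'$ is nonzero at $g'$. By the definition of $\Phi'$, this forces $f\equiv f^{(p)}$ modulo $p^2$ for $p\in S$, and $F_{\varphi,f}(g')\neq0$. The Iwasawa decomposition now gives $a_\varphi(f,m)\neq0$ for some $m$ that is trivial at $S$. The lattice defined by $m$ is then integral, and its order has a nonzero Fourier coefficient and discriminant prime to $S$.\end{proof}

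\begin{proof}[Proof of Corollary \ref{cor:main}] Start with a ring given by Theorem \ref{thm:NV}. Among its finitely many overrings, let $R$ be maximal subject to $a_\varphi(R)\neq0$. Then $R$ is totally real, its discriminant is still prime to $S$, and the double sum in \eqref{eqn:main} is $a_\varphi(R)$.

Suppose that $R=\Z+pR_0$ for some order $R_0$. The eigenvalue equation for $H$ at $R_0$ expresses $a_\varphi(R)$ through the coefficients at $R_0$, at overrings of $R_0$, and at subrings of index $p$ in $R_0$. All of these rings strictly contain $R$, so $a_\varphi(R)=0$, which is a contradiction. Thus $c(R)=1$, and we get the stated formula.

Now let $R$ be any non-degenerate ring. Since $F_\varphi$ is bounded, \eqref{eqn:aT} gives $a_\varphi(T)\ll[R:T]^{k+1}$. Comparing with the sum over all sublattices of $\Z^2$ gives the convergence. By \cite[Theorem 3.1]{segal}, the partial standard $L$-function of any cuspidal representation of $G(\A)$ is meromorphic on $\C$. Also $B(R,s)$ differs from $L(R\otimes\Q,s+1)\zeta(2s)$ in finitely many Euler factors. The continuation now follows from \eqref{eqn:main}.\end{proof}

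\subsection{The free coefficients} One might hope that the Hecke relations determine all the coefficients in $E$ from $a_\varphi(\cO_E)$, so that Theorem \ref{thm:DS} would follow from the maximal case. We finish by showing that they do not.

Return to the local setting, with $E$ \'etale. If $q=2$, assume that $E\not\simeq F^3$. Then each primitive $\Lambda$ has a line $\xi$ that is not a zero. Choose one, and put $\Lambda^\flat=\varpi\Lambda_\xi$. Let $\mathcal B$ be the set of primitive lattices that are not of the form $\Lambda^\flat$. It contains the maximal order. It is infinite, because there are infinitely many lattices of type $(1^3)$, and each has $q\geq2$ lines that are not zeros.

\begin{proposition} The finitely supported functions on $\cR$ form a free $\cH$-module, with basis the delta functions $\delta_\Lambda$ for $\Lambda\in\mathcal B$. Consequently, for every Satake parameter, each function on $\mathcal B$ extends uniquely to a Hecke eigenfunction on $\cR$ with that parameter.\end{proposition}
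\begin{proof} Filter the module by the largest value of $d$ on the support. Since $E$ is \'etale, $d$ is bounded below on $\cR$. By \eqref{eqn:phi2}, the elements $\phi_1$ and $\phi_2$ act on the associated graded module by $u^*$ and $(ut)^*=u^*t^*+\sigma^*$.

The first map is injective, and the primitive lattices give a basis of its cokernel. On this cokernel the second map sends $\delta_\Lambda$ to $q^{-1/2}\sum\delta_{\varpi\Lambda_\xi}$, summed over the $\xi$ that are not zeros. These sums are not empty, and by Lemma \ref{lem:edge}(4) they have disjoint supports. So the second map is injective on the cokernel, and its own cokernel has basis $\mathcal B$. The two maps thus form a regular sequence. The graded module is therefore free on $\mathcal B$, and hence so is the filtered one. The last statement follows by duality, because the matrices \eqref{eqn:phi2} are symmetric.\end{proof}

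In particular, for every Satake parameter there are nonzero local eigenfunctions that vanish at the maximal order. We have not shown that the ring in Corollary \ref{cor:main} can be taken maximal at all primes simultaneously. By the proposition, this cannot be deduced from the Hecke relations alone.

\end{document}
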